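\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\G{\Gamma}\def\Om{\Omega}\def\La{\Lambda}
\def\B{\mathcal{B}}\def\K{\mathcal{K}}\def\cH{\mathcal{H}}\def\cQ{\mathcal{Q}}
\def\GF{{\rm GF}}\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\Sp{{\rm Sp}}
\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}\def\PSU{{\rm PSU}}\def\PG{{\rm PG}}
\def\AGL{{\rm AGL}}\def\GaL{{\rm \Gamma L}}\def\AGaL{{\rm A\Gamma L}}
\def\PGaL{{\rm P\Gamma L}}\def\Sym{{\rm Sym}}\def\Alt{{\rm Alt}}
\def\Quad{{\rm Quad}}\def\Meet{{\rm Meet}}\def\Skew{{\rm Skew}}
\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}
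\title{Symmetric multicovers of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

\bigskip

Let $\G$ be a $G$-symmetric graph with a $G$-invariant partition into $b+1$ parts of size $v$. Suppose that the quotient graph is complete and that the stabiliser of a part is 2-transitive on that part. Gardiner and Praeger determined the examples with $v\ge b$, except for the multicovers, in which each vertex has neighbours in all the other parts. We classify the multicovers with $v\ge b$. Apart from an explicit finite list, they are complete multipartite graphs, incidence graphs of symmetric designs, graphs built from two 2-transitive groups with a common quotient, graphs on quadratic forms, and the members of one further family, in which $v=b+1$ is a prime power. This last family is parametrised by submodules and cocycles, which we do not enumerate.

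\section{Introduction}

All groups and graphs in this paper are finite. A graph $\G$ with vertex set $V$ is \emph{$G$-symmetric} if $G\le{\rm Aut}\,\G$ is transitive on vertices and on arcs. When $G$ preserves a partition $\B$ of $V$, one can study $\G$ through the quotient graph $\G_\B$, the bipartite graph between two adjacent parts, and a design induced on a part. This method is due to Gardiner and Praeger \cite{GP1}.

Suppose that $\G_\B=K_{b+1}$, and that the stabiliser of a part $B$ is 2-transitive on the $v$ vertices of $B$. Fisher's inequality suggests that examples with $v\ge b$ are exceptional, and their classification is the goal set in \cite{GP}. Theorem~1.1 of \cite{GP} achieves it when the bipartite graph between two parts has isolated vertices. Otherwise $\G$ is a \emph{multicover} of $K_{b+1}$, and the design carries no information. If the bipartite graph is a perfect matching, then \cite{GP2} finds a unique exceptional graph with $v>b+1$, and gives partial results for $v=b$ and $v=b+1$. The remaining multicovers are the subject of \cite[Problem 3.1.3]{GP}. Later classifications of symmetric graphs with complete quotients, such as \cite{CFZ,FZZ}, again concern the case with isolated vertices, while \cite{Zhu} gives a group-theoretic description of the covers for which $G$ is faithful on $\B$.

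Here we treat all multicovers. We divide the analysis according to the kernel of $G$ on $\B$, as is done for imprimitive rank 3 groups in \cite{DGLPP,HLZ}. The proof uses the classification of the finite 2-transitive groups.

\subsection{Basic facts and parameters}

Let $\B=\{B=B_0,B_1,\dots,B_b\}$, $n=b+1$ and $\Om=\{0,1,\dots,b\}$, and assume that $v=|B|\ge2$. As in \cite{GP}, $k$ is the number of vertices of $B_0$ with a neighbour in $B_1$, and each of these vertices has $t$ neighbours in $B_1$. The multicovers are the graphs with $k=v$. Stabilisers are written $G(x)$, $G(B)$, and so on. We put
\[
Q=G^\B\le\Sym(\Om),\qquad H=G(B_0),\qquad X=G(B_0,B_1).
\]
We write $X^+$ for the stabiliser of the set $\{B_0,B_1\}$, and $K$ for the kernel of $G$ on $\B$.

The group $Q$ is 2-transitive. If $k=v$, then $X$ is transitive on $B_0$, and the edges between $B_0$ and $B_1$ form an $X$-orbit which is invariant under $X^+$. Conversely, if $Q$ is 2-transitive and $X$ is transitive on $B_0$, then each such \emph{self-paired} $X$-orbit on $B_0\times B_1$ defines a $G$-symmetric multicover.

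\subsection{Main result}

The following notation appears in the theorem.
\begin{itemize}
\item $K_{n[v]}$ has $n$ parts of size $v$ and all edges between different parts, and $v\cdot K_n$ is a disjoint union of $v$ complete graphs. In $K_v\times K_n$, two ordered pairs are adjacent when they differ in both coordinates.
\item Product graphs are defined in Subsection~\ref{sub-prod}. They include $v\cdot K_n$ and $K_v\times K_n$, and Proposition~\ref{prop-prod} says which groups can give others.
\item The graphs $\Quad^\pm$ are defined in Subsection~\ref{sub-quad}, and the graphs $\Meet$ and $\Skew$ in Subsection~\ref{sub-sub}.
\end{itemize}

\begin{theorem}\label{main}
Let $\G$ be a $G$-symmetric graph with a $G$-invariant partition $\B$ such that $\G_\B=K_{b+1}$, $G(B)^B$ is $2$-transitive, and $k=v$. Then one of the following holds.
\begin{description}
\item[(a)] $v<b$.
\item[(b)] $\G=K_{n[v]}$; or $b=1$ and $\G$ is the incidence graph of a $2$-transitive symmetric design, possibly degenerate. (These designs are listed in {\rm\cite{Kan}}.)
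\item[(c)] $G$ is faithful on $\B$, and $\G$, $G$ are as in Table~$\ref{tab1}$.
\item[(d)] $\G$ is a product graph.
\item[(e)] $v=s^{2m}$ with $s\ge4$ a power of $2$, and $\G=\Quad^\pm(\Sigma\beta)$ as in Example~$\ref{ex-symp}$.
\item[(f)] $\G$ is one of the thirteen graphs in Table~$\ref{tab2}$.
\item[(g)] $v=b+1$ is a prime power, and $(\G,G,\B)$ is given by Definition~$\ref{def-mod}$. Here either $\bar G=N\rtimes G_0$ acts affinely on a vector space $\Om=N$ of order $v$, or $v=8$ and $\bar G=\PSL(2,7)$.
\end{description}
Conversely, each graph in {\rm(c)--(g)} satisfies the hypotheses for a suitable $G$.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{llllll}
Line&$G$&$n$&$v$&$G(x)$&$t$\\ \hline
1&$A_6$&6&6&$D_{10}$&$1,1,2,2$\\
2&$S_6$&6&6&$5{:}4$&$1,1,4$\\
3&$A_7$ or $S_7$&7&6&$\PSL(2,5)$ or $\PGL(2,5)$&$1,5$\\
4&$A_7$ or $S_7$&7&10&$3^2{:}4$ or $S_3\,{\rm wr}\,S_2$&$1,3,6$\\
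5&$A_8$&8&15&$\PSL(3,2)$&$1,6,8$\\
6&$A_9$&9&15&$\AGL(3,2)$&$7,8$\\
7&$M_{11}$&12&12&$11{:}5$&$5,5$\\
8&$M_{12}$&12&12&$\PSL(2,11)$&$1,5,6$\\
9&$\AGL(3,2)$&8&8&$7{:}3$&$1,1,3,3$\\ \hline
\end{tabular}
\end{center}
\caption{Theorem~\ref{main}(c). There is one entry $t$ for each orbital graph.}\label{tab1}
\end{table}

\begin{table}[ht]
\begin{center}
\begin{tabular}{llllll}
Line&$\G$&$n$&$v$&$t$&Socle of $Q$\\ \hline
1&$\Quad^\pm(\K_8)$&8&16&$10,6$&$A_8$\\
2&$\Quad^\pm(\K_7)$&7&16&$10,6$&$A_7$\\
3&$\Quad^-(\K_6)$, $\Quad_1^+(\K_6)$, $\Quad_2^+(\K_6)$&6&16&$6,4,6$&$A_6$\\
4&$\Meet(\cH_6)$, $\Skew(\cH_6)$&6&16&$4,12$&$A_5$ or $A_6$\\
5&$\Meet(\cH_{28})$, $\Skew(\cH_{28})$&28&64&$8,56$&$\PSL(2,8)$\\
6&$\Meet(\cH_{22})$, $\Skew(\cH_{22})$&22&64&$16,48$&$M_{22}$\\ \hline
\end{tabular}
\end{center}
\caption{Theorem~\ref{main}(f).}\label{tab2}
\end{table}

With \cite[Theorem 1.1]{GP}, this accounts for every triple with $v\ge b$, whatever the values of $k$ and $t$. The classification is explicit unless $v=b+1$ and $G(B)^B$ is affine. In case (g) it is a parametrisation and falls short of a list. A list of the triples there would have to include all doubly transitive dual hyperovals over $\GF(2)$ (Example~\ref{ex-dho}). We also make no attempt to list the groups $G$ when $\G=K_{n[v]}$, since these are the imprimitive rank 3 groups.

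For $t=1$ we recover the exceptional graph of \cite{GP2}, together with all the examples having $v=b$.

\begin{corollary}\label{cor}
Suppose in addition that $\G$ is connected, $t=1$, $v\ge b$ and $v\ne b+1$. Then $\G$ is the hexagon, or the graph with $t=1$ in line $3$ or $4$ of Table~$\ref{tab1}$ (on $42$ or $70$ vertices).
\end{corollary}

Section~\ref{sec2} constructs the examples. Section~\ref{sec3} deals with the case where $K\ne1$ and $H^B$ is almost simple, and attaches a subspace $U$ to each triple with $K\neq1$ and $H^B$ affine. Section~\ref{sec4} treats $K=1$. Sections~\ref{sec5} and~\ref{sec6} treat $U=0$ and $U\ne0$ respectively.

\section{Examples and general constructions}\label{sec2}

\subsection{Product graphs}\label{sub-prod}

\begin{definition}\label{def-prod}{\rm
Let $A\le\Sym(Y)$ and $Q\le\Sym(\Om)$ be 2-transitive. Let $\varphi:A\to C$ and $\psi:Q\to C$ be epimorphisms such that $\ker\varphi\ne1$ and $\varphi^{-1}(\psi(Q(0)))$ is 2-transitive on $Y$. The group
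\[
G=\{(g,h)\in A\times Q:\varphi(g)=\psi(h)\}
\]
acts on $V=Y\times\Om$, with parts $B_i=Y\times\{i\}$. A \emph{product graph} is the graph defined by a self-paired $X$-orbit on $B_0\times B_1$.}
\end{definition}

The kernel $K\cong\ker\varphi$ is transitive on each part, so these graphs satisfy our hypotheses. The choice $C=1$ gives $v\cdot K_n$ and $K_v\times K_n$.

\begin{example}{\rm
Let $v\equiv3\pmod4$ be a prime power, and take $A=\AGL(1,v)$, $Q=S_3$ and $|C|=2$. On $\GF(v)\times\mathbb Z_3$, join $(y,i)$ to $(y',i+1)$ if $y'-y$ is a nonzero square. This is a product graph with $b=2$ and $t=(v-1)/2$. So for $t\ge2$ there are connected examples, other than $K_{n[v]}$ and $K_v\times K_n$, with $b$ fixed and $v$ arbitrarily large.}
\end{example}

\subsection{Graphs on quadratic forms}\label{sub-quad}

Let $s$ be a power of 2. Let $\K$ be a set of alternating forms on $E=\GF(s)^{2m}$, any two of which have nondegenerate sum. The vertices of $\Quad^\epsilon(\K)$, for $\epsilon=\pm$, are the quadratic forms on $E$ whose polar form lies in $\K$. Two vertices are adjacent if their sum is nondegenerate of type $\epsilon$. Sorting the vertices by polar form gives parts of size $v=s^{2m}$, and $t=s^m(s^m\pm1)/2$. These are the linked symmetric designs of Cameron and Seidel \cite{Cam72,CS}.

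\begin{example}\label{ex-symp}{\rm
Let $\beta$ be a nondegenerate alternating form on $E$. Let $\Sigma\subseteq\GF(s)$ be a set on which a subgroup of $\AGaL(1,s)$ acts 2-transitively. Let $G$ be the stabiliser of the vertex set of $\Quad^\epsilon(\Sigma\beta)$ in the group generated by $\Sp(2m,s)$, scalar multiplications, field automorphisms, and additions of forms whose polar form is a multiple of $\beta$. Then $G$ is 2-transitive on $\B$. Its subgroup $s^{2m}{:}\Sp(2m,s)$ is 2-transitive on each part, and transitive on the edges between any two parts.}
\end{example}

\begin{example}\label{ex-kerd}{\rm
Let $E=\GF(2)^4$, and identify $\GL(E)$ with $A_8$ on the letters $0,\dots,7$. The 3-cycles fix no nonzero vector, and the alternating group on five letters acts as $\SL(2,4)$. The 28 nondegenerate alternating forms can be labelled $\beta_{ij}=\beta_{ji}$, compatibly with $A_8$, so that $\beta_{ij}+\beta_{jl}=\beta_{il}$. Put $\beta_{ii}=0$ and $\K_n=\{\beta_{i7}:0\le i<n\}$ for $n=6,7,8$.

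Let $Q$ be $A_n$, or $S_6$ if $n=6$, regarded as a subgroup of $A_8$ preserving $\{0,\dots,n-1\}$. Let $G$ consist of the maps $\phi\mapsto\phi^g+\eta$, where $g\in Q$ and $\eta$ has polar form $\beta_{7,7^g}$. Then $G$ induces $Q$ on $\B$, and $H^B$ is 2-transitive.

Taking sums identifies the $X$-orbits on $B_0\times B_1$ with the $Q(0,1)$-orbits on the sixteen quadratic forms with polar form $\beta_{01}$. The stabiliser of $\beta_{01}$ is $\Sym\{2,\dots,7\}$. It acts on the six forms of minus type as on the cosets of $\PGL(2,5)$, and on the ten forms of plus type as on the partitions of $\{2,\dots,7\}$ into two triples. So the orbits have lengths $6,10$ when $n=7,8$. When $n=6$, the orbit of length 10 splits into two, of lengths 4 and 6, according as the letters 6 and 7 lie in the same triple or not. We call the resulting graphs $\Quad_1^+(\K_6)$ and $\Quad_2^+(\K_6)$. All these orbits are $X^+$-invariant, and they give lines 1--3 of Table~\ref{tab2}.}
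\end{example}

\subsection{Graphs on cosets of subspaces}\label{sub-sub}

Let $\cH=\{M_0,\dots,M_b\}$ be a family of subspaces of a $\GF(q)$-space $M$, such that $M_i+M_j$ is a hyperplane whenever $i\ne j$. Let $B_i$ be the set of cosets of $M_i$. Cosets in different parts are adjacent in $\Meet(\cH)$ if they intersect, and in $\Skew(\cH)$ if they do not. Let $G_0$ be the stabiliser of $\cH$ in $\GaL(M)$. Suppose that $G_0$ is 2-transitive on $\cH$, and that the stabiliser of $M_0$ is transitive on the nonzero vectors of $M/M_0$. Then both graphs satisfy our hypotheses with $G=M\rtimes G_0$, and $t=v/q$ or $v-v/q$ respectively.

\begin{example}\label{ex-H}{\rm
The following classical families (see \cite{Atlas,Hir,HP}) give lines 4--6 of Table~\ref{tab2}.
\begin{itemize}
\item $\cH_6$ is a hyperoval in $\PG(2,4)$, with $G_0=3{\cdot}S_6$.
\item $\cH_{28}$ is the set of 28 points of $\PG(2,8)$ lying on no line of a dual hyperoval. Here $G_0$ induces $\PGaL(2,8)$.
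\item $\cH_{22}$ consists of the annihilators of the members of the Mathieu dual hyperoval. This is a set of 22 planes of $\PG(5,4)$, any two meeting in a point, which admits $3{\cdot}M_{22}$.
\end{itemize}}
\end{example}

\begin{example}\label{ex-dho}{\rm
A \emph{dual hyperoval} over $\GF(2)$ is a spanning set of $2^d$ subspaces of dimension $d\ge2$ in some $\GF(2)$-space, any two meeting in dimension 1 and any three meeting trivially. Suppose that its group is 2-transitive (see \cite{HP,Y09}). Then the annihilators of its members form a family $\cH$ as above, with $v=b+1=2^d$. The dual hyperoval can be recovered from the triple, because $K=M$ and $M_i$ is the kernel of $K$ on $B_i$.}
\end{example}

\subsection{Graphs from induced modules}

\begin{definition}\label{def-mod}{\rm
Let $\bar G$ act 2-transitively, not necessarily faithfully, on $\Om$. Let $W$ be a $\GF(p)$-module for $\bar G(0)$ on whose nonzero vectors $\bar G(0)$ is transitive. Let $P=W_0\oplus\dots\oplus W_b$ be the induced $\bar G$-module. Then $P\rtimes\bar G$ acts on the disjoint union $V$ of the sets $B_i=W_i$.

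Choose a nonzero submodule $M\le P$ and a 1-cocycle $\gamma:\bar G\to P/M$. The cocycle defines a complement to $P/M$ in $(P/M)\rtimes\bar G$. Let $G$ be the group induced on $V$ by the preimage of this complement. Let $\G$ be defined by a self-paired $X$-orbit on $B_0\times B_1$.}
\end{definition}

Since $W$ is irreducible, $M$ projects onto each $W_i$. Hence $H^B$ is 2-transitive and $k=v$.

Suppose that $\bar G=N\rtimes G_0$, as in Theorem~\ref{main}(g). Then $P$ is the space of functions $N\to W$. The $p$-group $N$ fixes a nonzero vector of $M$, so $M$ contains the constant functions. If $\gamma=0$, then $\G$ is a Cayley graph of $N\times W$. If $M$ consists only of the constants, then $\G$ is a Cayley graph of an extension of $W$ by $N$.

\section{Imprimitive symmetric graphs with $k=v$}\label{sec3}

From now on $(\G,G,\B)$ satisfies the hypotheses of Theorem~\ref{main}. If $b=1$, then $H=X$ is 2-transitive on both parts, and (b) holds. So we assume that $b\ge2$ and $\G\ne K_{n[v]}$.

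We use the following known results; see \cite[Tables 7.3 and 7.4]{Cam}, \cite[Appendix 1]{Lie} and \cite{JP}. Facts about individual simple groups are taken from \cite{Atlas}.

\begin{theorem}\label{class}
\begin{description}
\item[(a)] A $2$-transitive group is affine or almost simple. In the second case its socle is $A_n$, $\PSL(m,s)$, $\PSU(3,s)$, ${\rm Sz}(s)$ or ${\rm Ree}(s)'$ in its natural action; or $\Sp(2m,2)$ on quadratic forms of one type; or a Mathieu group in its natural action; or $\PSL(2,11)$, $M_{11}$, $A_7$, $HS$, $Co_3$ of degree $11$, $12$, $15$, $176$, $276$ respectively. The socle is primitive, and has at most two such actions of a given degree. It is $2$-transitive, except in the case of ${\rm Ree}(3)=\PGaL(2,8)$ of degree $28$.
\item[(b)] {\rm(Hering)} If $\La\le\GL(d,p)$ is transitive on the nonzero vectors, and $v=p^d$, then one of the following holds.
\begin{description}
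\item[\rm(H1)] $\La\le\GaL(1,v)$.
\item[\rm(H2)] $\La$ has a transitive normal subgroup $\SL(m,s)$, $\Sp(2m,s)'$, $G_2(s)'$ ($s$ even) or $A_7$, with $v=s^m$, $s^{2m}$, $s^6$ or $16$ respectively.
\item[\rm(H3)] $v\in\{5^2,7^2,11^2,23^2\}$ and $Q_8\trianglelefteq\La$.
\item[\rm(H4)] $v=3^4$, $2^{1+4}_-\trianglelefteq\La$ and $\La/2^{1+4}_-\le S_5$.
\item[\rm(H5)] $v\in\{9^2,11^2,19^2,29^2,59^2\}$ and $\SL(2,5)\trianglelefteq\La$; or $v=3^6$ and $\La=\SL(2,13)$.
\end{description}
\item[(c)] Let $T$ be a nonabelian simple group named in {\rm(H2)}, with natural module $W$. Then $|H^1(T,W)|\le2$, unless $T$ is $\Sp(2m,s)$ ($m\ge1$) or $G_2(s)$ with $s\ge4$ even. In these cases $|H^1(T,W)|=s$.
\end{description}
\end{theorem}

A \emph{transversal} is a set of vertices meeting each part exactly once.

\begin{lemma}\label{lem-grid}
If $K\ne1$ and $G$ preserves a partition of $V$ into transversals, then $\G$ is a product graph. In particular this holds if $G$ has a normal subgroup $T\le K$ which is primitive and not regular on each part, and which acts equivalently on some two parts.
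\end{lemma}

\proof
Let $Y$ be the given set of transversals. Then $V=Y\times\Om$, and $G$ is a subdirect product of $G^Y$ and $Q$. Goursat's lemma gives $\varphi$ and $\psi$, with $\ker\varphi\cong K$.

For the second assertion, $T$ acts equivalently on all the parts, since $Q$ is 2-transitive. So each stabiliser $T(x)$ fixes exactly one vertex in each part. These sets of fixed vertices form the required partition.\qed

\begin{proposition}\label{prop-prod}
Let $\G$ be a product graph other than $v\cdot K_n$ and $K_v\times K_n$, with $b\ge2$. Then one of the following holds.
\begin{description}
\item[(i)] $\ker\psi\ne1$, and each of $A$, $Q$ is affine or ${\rm Ree}(3)$. If both are affine, then $\G$ is a Cayley graph of the direct product of their socles.
\item[(ii)] $\psi$ is injective, $A\le\AGaL(1,v)$ and $n$ is prime.
\item[(iii)] $\psi$ is injective, $A$ is affine and $v\le59^2$. There are finitely many such graphs.
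\end{description}
\end{proposition}

\proof
The group $X^Y=\varphi^{-1}(\psi(Q(0,1)))$ is not 2-transitive, since otherwise $\G$ would be one of the two excluded graphs. Hence neither $\ker\varphi$ nor $\ker\psi$ is 2-transitive. If $\ker\psi\ne1$, this gives (i).

If $\psi$ is injective, then $Q\cong A/\ker\varphi$. So $A$ is affine, and $Q$ is a quotient of its linear part $\La$. In case (H1), $Q$ is metacyclic, and so $n$ is prime. Otherwise suppose that $v>59^2$, so that (H2) holds. The transitive normal subgroup of $\La$ is not contained in $\ker\varphi$, so it maps onto the socle of $Q$. By Theorem~\ref{class}(a), the preimage of $Q(0)$ in $\La$ fixes a point, a hyperplane or a quadratic form. It is therefore intransitive on the nonzero vectors, contrary to Definition~\ref{def-prod}.\qed

The next two results need no inequality between $v$ and $b$.

\begin{proposition}\label{prop-as}
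If $K\ne1$ and $H^B$ is almost simple, then $\G$ is a product graph.
\end{proposition}

\proof
On each part, $K$ induces an almost simple group with transitive socle. Suppose that the kernel of $K$ on $B_0$ is nontrivial. It is normal in $H$, so it acts nontrivially on $B_1$. It is normal in $K$, so it is transitive on $B_1$. This gives $\G=K_{n[v]}$, which we have excluded.

Hence $K$ is faithful on each part, and its socle $T$ is simple. Since $n\ge3$, Theorem~\ref{class}(a) shows that $T$ acts equivalently on some two parts. Now apply Lemma~\ref{lem-grid}.\qed

Now suppose that $K\ne1$ and that $H^B$ is affine, with $v=p^d$. Let $W_i$ be the translation group of $B_i$, put $W=W_0$, and let $\La\le\GL(W)$ be the group induced by $H$. Let $P=\prod W_i\le\Sym(V)$, and put
\[
M=G\cap P,\qquad \bar G=G/M,\qquad L=K/M.
\]
We write $P$ additively. Let $\pi_i:M\to W_i$ be the projection, and $M_i$ its kernel. Put
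\[
U_{ij}=\pi_i(M_j),\qquad U=U_{01}.
\]

\begin{lemma}\label{lem-aff}
\begin{description}
\item[(a)] Each $\pi_i$ is onto, and the triple is given by Definition~$\ref{def-mod}$ with these $\bar G$, $W$ and $M$.
\item[(b)] $U\ne W$. The $W_i$ are isomorphic, homogeneous and faithful $L$-modules. Thus $L\trianglelefteq\La$, and $\La/L\cong Q(0)/J$ for some $J\trianglelefteq Q(0)$.
\item[(c)] If $L$ has a nontrivial normal $p'$-subgroup, then $G=M\rtimes G_0$, where $G_0$ leaves a transversal invariant.
\end{description}
\end{lemma}

\proof
(a) Take a minimal normal subgroup of $G$ inside $K$. On $B_i$ it induces a characteristically simple group containing $W_i$, and hence it induces $W_i$. So it lies in $M$, and $\pi_i$ is onto. The group $P$ is normalised by $G$ and is regular on the set of transversals. So the stabiliser of a transversal in $PG$ is a complement to $P$, and $PG=P\rtimes\bar G$. Finally $G/M$ is a complement to $P/M$.

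(b) If $U=W$, then $M_1$ is transitive on $B_0$ and fixes $B_1$ pointwise, so $\G=K_{n[v]}$. Thus $U\ne W$. A linear group transitive on nonzero vectors is primitive, so by Clifford's theorem each $W_i$ is a homogeneous $L$-module. For $i\neq j$, the modules $W_i$ and $W_j$ have the common nonzero quotient $M/(M_i+M_j)$, and so they are isomorphic. An element of $K$ acting trivially on one of them therefore lies in $P$.

(c) By the Schur--Zassenhaus theorem, the preimage of $O_{p'}(L)$ is $M\rtimes Z$ for some $Z$. Since $\La$ is irreducible, $Z$ fixes no nonzero vector in any $W_i$. Being a $p'$-group, it therefore fixes exactly one vertex in each part. By the Frattini argument $G=MN_G(Z)$, and $N_M(Z)=C_M(Z)=0$. Take $G_0=N_G(Z)$.\qed

For the rest of the paper we assume that $v\ge b$.

\section{$G$ faithful on $\B$}\label{sec4}

\begin{proposition}\label{prop-faith}
If $K=1$, then $\G$ and $G$ are as in Table~$\ref{tab1}$.
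\end{proposition}

\proof
Here $G=Q$. The point stabiliser $H$ has a 2-transitive action of degree $v\ge b$, in which the two-point stabiliser $X$ is transitive.

Suppose first that $Q$ is affine with socle $N$, and apply Theorem~\ref{class}(b) to $H\le\GL(N)$. In case (H1) we have $|X|\le\log_2n<b$, which is impossible. In the other cases every abelian chief factor of $H$ has order less than $b$, so $H^B$ is almost simple. Comparing degrees in Theorem~\ref{class}(a) leaves two possibilities. One is that $H$ is $\GL(N)$ over $\GF(2)$, or $A_7$, acting on the points or hyperplanes of $N$. Then $X$ is intransitive. The other is $H=\GL(3,2)$ with $v=8$, which is line 9.

Now let $Q$ be almost simple. If $H^B$ is affine, then $H$ has an abelian chief factor of order at least $b$. This happens only for socle $\PSL(2,s)$ with $b=s$. Then $H$ is soluble and faithful on $B$, and $X$ is a complement to its socle. All such complements are conjugate, so $X$ fixes a vertex, a contradiction.

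So $H^B$ is almost simple. We compare $b$ with the 2-transitive degrees of the nonabelian composition factor of $H$.
\begin{itemize}
\item For $Q$ with socle $\PSL(m+1,s)$, that factor is $\PSL(m,s)$. All its degrees, including the exceptional ones, are less than $b=s+\dots+s^m$.
\item For $\Sp(2m,2)$, the only factor with a 2-transitive action is $A_8$, and there $b=35$.
\item For $\PSL(2,11)$, $A_7$ (degree 15) and $HS$, the largest degrees are $6$, $8$ and $126$, against $b=10$, $14$ and $175$. For $Co_3$ there is none.
\end{itemize}
This leaves the alternating, symmetric and Mathieu groups. The action on $B$ is not equivalent to that on $\Om\setminus\{0\}$, since $X$ is transitive. The other actions of degree at least $b$ are those in lines 1--8, together with the second actions of $\PSL(2,11)<M_{11}$ of degree 11 and of $\PSL(3,4)<M_{22}$ of degree 21. In these last two, $X$ has orbits of lengths $5,6$ and $5,16$, so they do not occur.

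It remains to find the self-paired $X$-orbits on $B_0\times B_1$.

In lines 3, 4, 5 and 8, $X$ acts equivalently on $B_0$ and $B_1$. The actions are those of $A_5$ or $S_5$ of degree 6 and 10, of $A_6$ of degree 15, and of $M_{10}$ of degree 12. Their subdegrees are the listed values of $t$. In line 6, $X=A_7$ acts on the two parts as on the points and planes of $\PG(3,2)$, so $t=7$ or $8$. In each of these lines the orbits have distinct sizes, so they are all self-paired.

In lines 1, 2 and 9, the action of $H$ on $B$ extends to an action of $G$ on a set $Y$, and $V=Y\times\Om$. In lines 1 and 2, $X^+$ preserves an octahedron on $Y$ and is transitive on its arcs. Equality and antipodality give $t=1$. In line 2 the arcs form a single $X$-orbit. In line 1 they form two $X$-orbits, each the reverse of the other, and $X^+$ interchanges them; so both give self-paired orbits on $B_0\times B_1$. In line 9, $X=S_4$ acts on $Y$ as the rotation group of a cube, and its orbitals are the four distance relations. A translation interchanges $B_0$ and $B_1$ and acts trivially on $Y$, so all four are self-paired.

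In line 7, $X=A_5$ is transitive on $B_0$ with stabiliser $Z$ of order 5, and $X^+=S_5$. The orbits correspond to the double cosets of $Z$ in $S_5\setminus A_5$, which have sizes $5,5,25,25$. The two small ones lie in $N_{S_5}(Z)$ and are inverses of each other. Each large one contains at most five involutions, so each contains five of the ten transpositions, and is self-paired.\qed

\section{$H^B$ affine with $U=0$}\label{sec5}

In this section $K\ne1$, $H^B$ is affine and $U=0$. Then all the $M_i$ are equal, and hence zero. So $M$ is regular on each part, and we identify it with $W$, on which $\bar G$ now acts.

\begin{proposition}\label{prop-L}
If $L\ne1$, then {\rm(d)} or {\rm(e)} of Theorem~$\ref{main}$ holds.
\end{proposition}

\proof
Suppose that $L$ has a nontrivial normal $p'$-subgroup. Then the $M$-translates of the transversal in Lemma~\ref{lem-aff}(c) form a $G$-invariant partition, and Lemma~\ref{lem-grid} applies.

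Otherwise, since $O_p(L)=1$, the Fitting subgroup of $L$ is trivial. By Theorem~\ref{class}(b), the socle of $L$ is then a simple group $T$ named in (H2). Its preimage $T_1$ is normal in $G$ and 2-transitive on each part. The vertex stabilisers in $T_1$ are complements to $W$. By Lemma~\ref{lem-grid} we may assume that different parts give different conjugacy classes of complements. Then $3\le n\le|H^1(T,W)|$. So $T=\Sp(2m,s)$ or $G_2(s)$ with $s\ge4$ even, and $T$ preserves a symplectic form $\beta$ on $W$.

For $\lambda\in\GF(s)$, let $\cQ_\lambda$ be the set of quadratic forms with polar form $\lambda\beta$. The map $w\mapsto\beta(w,\cdot)^2$ identifies $W$ with $\cQ_0$, so $T_1\cong\cQ_0\rtimes T$ acts on each $\cQ_\lambda$. These $s$ actions are pairwise inequivalent, because $T$ fixes no nonzero quadratic form. They therefore account for all the classes of complements. Thus, as a $T_1$-set, $V=\bigcup_{\lambda\in\Sigma}\cQ_\lambda$ for some $\Sigma\subseteq\GF(s)$. The classes form an affine line over ${\rm End}_T(W)=\GF(s)$, on which $G$ acts semilinearly. Hence a subgroup of $\AGaL(1,s)$ is 2-transitive on $\Sigma$.

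A group which is 2-transitive on two sets has at most two orbits on their product. So the $T_1$-orbits on $\cQ_\lambda\times\cQ_\mu$, for $\lambda\ne\mu$, are given by the type of the sum. The edges form one of these two orbits, and $t$ determines which. Hence $\G=\Quad^\pm(\Sigma\beta)$.\qed

\begin{proposition}\label{prop-L1}
If $L=1$, then {\rm(d)}, {\rm(f)} or {\rm(g)} of Theorem~$\ref{main}$ holds.
\end{proposition}

\proof
Here $\bar G=Q$, and $Q(0)$ is transitive on the nonzero vectors of $W$.

Suppose that $Q$ is affine, with socle $N$ of order $n=r^f$, where $r$ is prime. If $N$ acts nontrivially on $W$, then it is an abelian normal subgroup of a primitive linear group. So it is cyclic, and semiregular on the nonzero vectors. Then $n=r$ divides $v-1$, while $v-1$ divides $|Q(0)|=r-1$, which is impossible. So $N$ acts trivially on $W$.

If $r\ne p$, then the preimage of $N$ in $G$ is $W\times N$. The orbits of its characteristic subgroup $N$ are transversals, and (d) holds. If $r=p$, then $v\ge b$ gives $d\ge f$, and $p^d-1$ divides $|Q(0)|$, which divides $|\GL(f,p)|$. By Zsigmondy's theorem, either $d=f$ or $v=64$. If $v=64>n$, then $Q(0)$ has order divisible by 63, so it is $A_7$, $\GL(4,2)$ or $\GL(5,2)$. None of these is in Hering's list for $v=64$. Hence $v=n$, and (g) holds.

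Now let $Q$ be almost simple, with socle $S$. In all cases $|Q:S|<b-1\le v-1$, so $S$ acts nontrivially on $W$. Thus $Q\le\GL(W)$ is as in (H2). The group $Q(0)$ fixes no proper nonzero subspace and no nonzero quadratic form, and its order is divisible by $v-1$. The divisibility rules out $\SL(2,4)$ with $n=6$, and $\SL(2,8)$ and $G_2(2)'=\PSU(3,3)$ with $n=28$. There remain $Q=\GL(3,2)$ with $n=v=8$, which is in (g), and the groups of the next lemma.\qed

\begin{lemma}\label{lem-kerd}
Suppose that $L=1$, $v=16$, and $Q\le\GL(W)$ is $A_n$ with $n=6,7,8$, or $S_6$ with $n=6$. Then $\G$ is a product graph or is in lines $1$--$3$ of Table~$\ref{tab2}$.
\end{lemma}

\proof
Identify $\GL(W)$ with $A_8$. A subgroup $A_5$ which is transitive on six letters is intransitive on the nonzero vectors. So we may take $\Om=\{0,\dots,n-1\}$, with $Q$ and $W$ as in Example~\ref{ex-kerd}. By Lemma~\ref{lem-aff}(a), $G$ is determined up to conjugacy in $P\rtimes Q$ by a class $[\gamma]\in H^1(Q,P/M)$.

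Let $\Delta$ be the set of $M$-orbits on $B_0\times B_1$. This is an affine space over $W$. The action of $X^+/M$ on $\Delta$ is given by the image of $\gamma$ under the map $P/M\to W$, $(w_i)\mapsto w_0+w_1$. The zero class gives product graphs, and then $X$ fixes a point of $\Delta$. Example~\ref{ex-kerd} therefore realises a nonzero class, and it lists all the graphs for that class. So it suffices to prove that $|H^1(Q,P/M)|\le2$.

Let $I=\Alt\{2,3,4,5\}$. We claim that the homomorphism $H^1(Q,P/M)\to H^1(I,W)$ just described is injective. Suppose that $I$ fixes a point of $\Delta$. Then so does the alternating group on any four letters of $\{2,\dots,b\}$. Each 3-cycle on $\{2,\dots,b\}$ fixes exactly one point of $\Delta$. So two such 3-cycles with two letters in common fix the same point, and hence they all do. This point is fixed by $X^+$.

The point is a perfect matching between $B_0$ and $B_1$, and its $G$-images form a cover of $K_n$. Following the matchings round $B_0,B_1,B_2$ translates each of these parts by one vector $w$. This vector is fixed by the 3-cycle $(0\,1\,2)$, so $w=0$. Since $Q$ is 3-transitive, the cover is $v\cdot K_n$. The stabiliser of a component is a complement to $M$ which preserves a transversal, so $[\gamma]=0$. This proves the claim.

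Now $I$ is the normaliser of a Sylow 2-subgroup of $\Alt\{1,\dots,5\}=\SL(2,4)$, and distinct Sylow 2-subgroups of this group meet trivially. So $H^1(I,W)\cong H^1(\SL(2,4),W)$ has order 4. It is acted on by $N_{A_8}(I)/I\cong\Sym\{0,1,6,7\}$. The 3-cycle $(0\,6\,7)$ centralises $I$ and fixes no nonzero vector of $W$, so it acts nontrivially. Hence so do the transpositions, and $(0\,1)(2\,3)$ fixes just two classes. This element lies in $X^+/M$, so it fixes the image of $H^1(Q,P/M)$ pointwise. The lemma follows.\qed

\section{$H^B$ affine with $U\ne0$}\label{sec6}

In this section $K\neq1$, $H^B$ is affine and $0<U<W$. Write $|W/U|=p^e$, and put
\[
q=p^{\gcd(d,e)},\qquad v=q^a,\qquad \ell=\frac{q^a-1}{q-1},
\]
so that $a\ge2$. Let $b'$ be the number of orbits on $\Om\setminus\{0\}$ of the group $J$ in Lemma~\ref{lem-aff}(b). Each nonzero vector of $W_i$ lies in $U_{ij}$ for the same number $\nu=b(|U|-1)/(v-1)$ of indices $j$.

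Part (c) of the next lemma is the classical parity argument for hyperovals. Part (d) is an analogue of the bound in \cite{Y04} on the ambient dimension of a dual hyperoval.

\begin{lemma}\label{lem-U}
\begin{description}
\item[(a)] $M$ is a vector space over a subfield $F$ of $\GF(q)$, on which $L$ acts as a group of scalars generating $F$. The group $\bar G$ acts faithfully and semilinearly on $M$.
\item[(b)] $\ell$ divides $b'$, $b'$ divides $b$, and $v\le(\ell-1)^2$.
\item[(c)] If $a=2$ and $b=\ell$, then $|M|=q^3$ and $q$ is even.
\item[(d)] If $q\ge3$, then $|M|<5q^{a(a+1)/2}$. If $q\ge4$, then $|M|<4q^{a(a+1)/2}$.
\end{description}
\end{lemma}

\proof
(a) The $L$-module $W$ is homogeneous, and it is reducible because it contains $U$. So $W=W'\otimes_FW''$, where $W'$ is irreducible, $F={\rm End}_L(W')$ and $\dim_FW''\ge2$. By transitivity, every vector lies in an irreducible $L$-submodule, and so is a pure tensor. Hence $\dim_FW'=1$. Both $U$ and $W$ are $F$-spaces, so $F\subseteq\GF(q)$. As the $W_i$ are isomorphic $L$-modules, $M$ is an $F$-space too. The $M_i$ are distinct, so the kernel of $\bar G$ on $M$ lies in $L$, and is trivial.

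(b) The subspace $U_{0j}$ depends only on the $J$-orbit of $j$. Counting incidences with nonzero vectors shows that $v-1$ divides $b'(|U|-1)$, and $\gcd(v-1,|U|-1)=q-1$. The $J$-orbits have equal length, so $b'$ divides $b$. Finally $\ell-1\ge q^{a-1}\ge\sqrt v$.

(c) Here $|U|=q$ and $\nu=1$. For $j\ne1,2$ we have $\pi_j(M_1\cap M_2)\le U_{j1}\cap U_{j2}=0$. So $M_1\cap M_2=0$, whence $|M_i|=q$ and $|M|=q^3$. Choose $w\in M$ lying in none of the $q+2$ subspaces $M_i$. For each $i$ there is exactly one $j$ with $\pi_i(w)\in U_{ij}$, that is, with $w\in M_i+M_j$. This pairs off the indices, so $n=q+2$ is even.

(d) Choose $i_1,i_2,\dots$ independently and uniformly from $\Om$. Put $M^{(0)}=M$ and $M^{(h)}=M_{i_1}\cap\dots\cap M_{i_h}$. With probability 1 these subspaces descend to 0, and then
\[
\log|M|=\sum_{h\ge0}\log\big|\pi_{i_{h+1}}(M^{(h)})\big|.
\]
A given nonzero vector of $W_j$ lies in $\pi_j(M^{(h)})$ only if it lies in each of $U_{ji_1},\dots,U_{ji_h}$. This has probability $(\nu/n)^h\le q^{-h}$. So $\pi_j(M^{(h)})$ has expected order at most $1+q^{a-h}$. The term with $h=0$ equals $\log q^a$. Taking expectations, and using the concavity of the logarithm, we get
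\[
|M|\le q^a\prod_{h\ge1}(1+q^{a-h})<2q^{a(a+1)/2}\prod_{j\ge1}(1+q^{-j})^2.
\]
The last product is less than $2.5$ for $q=3$, and less than $2$ for $q\ge4$.\qed

\begin{proposition}\label{prop-Uaff}
If $Q$ is affine, then Theorem~$\ref{main}${\rm(g)} holds.
\end{proposition}

\proof
Let $N$ be the socle of $Q$, of order $n=r^f$ with $r$ prime, and let $\tilde N$ be its preimage in $\bar G$. Since $L$ is cyclic and $N\le Q'$, the group $\tilde N$ centralises $L$.

Suppose that $r=p$. Then $\ell$ divides $p^{\gcd(d,f)}-1$ and exceeds $p^{d/2}$, so $d$ divides $f$. As $b\le v$, we get $n=v$. Also $\tilde N=L\times N$, so $\bar G=N\rtimes\bar G(0)$, and (g) holds.

Now assume that $r\ne p$. We derive a contradiction. Note that $q\ge3$, since $q=2$ would give $b=\ell=v-1$. Also we cannot have both $a=2$ and $b=\ell$, since then $q$ and $n=q+2$ would both be even.

\medskip\noindent\emph{Case $r\nmid|L|$:}\quad
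Here $\tilde N=L\times N$. The group $N$ acts faithfully on $M$, and its $b$ nontrivial characters are permuted transitively by $\bar G$. So they all occur in $M$ after extending scalars, and $p^b\le|M|$. Write $q=p^g$. By Lemma~\ref{lem-U}(d),
\[
\ell\le b\le ga(a+1)/2+1.
\]
This forces $a=2$, $q\in\{3,4,8\}$ and $b=\ell$, a contradiction.

\medskip\noindent\emph{Case $r\mid|L|$:}\quad
Now $|F|\equiv1\pmod r$. Put $q=|F|^c$, $m=c(a-1)$ and $D=\dim_FM$. Then $|F|^m<\ell<n$. Since $ca(a+1)\le(m+1)(m+2)$, Lemma~\ref{lem-U}(d) gives
\[
D\le\tbinom{m+2}2\ \text{ if }|F|\ge4,\qquad D\le\tbinom{m+2}2+1\ \text{ if }|F|=3.
\]

We claim that $n\le D^2$. If $\tilde N$ is nonabelian, then its centre is $L$, because $N$ is minimal normal in $Q$. As $L$ acts faithfully by scalars, each absolutely irreducible constituent of $M$ has degree $\sqrt n$, and the claim holds.

If $\tilde N$ is abelian, then it is diagonalisable over $\overline F$. It has at least two eigencharacters, because it moves $M_0$. The ratio of two distinct eigencharacters generates a subgroup of order $r$ in the character group of $N$. The subgroups arising in this way form a $Q(0)$-invariant set, so all subgroups of order $r$ arise. Hence
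\begin{equation}\label{eq1}
\frac{n-1}{r-1}\le\binom D2.
\end{equation}
Since $n>|F|^m>r^m$, the left side exceeds $r^m$. If $r\ge5$, the right side is less than $5^m$, a contradiction. So $r\le3$, and (\ref{eq1}) gives the claim.

If $m=1$, then $a=2$, and $r$ does not divide $\ell=|F|+1$. So $r\ne2$ and $|F|\ge4$. Then $n\le9$ and $b=\ell$, a contradiction. If $m\ge2$, then $|F|^m<n\le D^2$ leaves three possibilities.
\begin{itemize}
\item $|F|=3$ and $n\le29^2$. Then $n=2^f\le512$ and $\ell$ is odd, so $\ell\in\{13,91,121\}$. None of these divides $2^f-1$ with $f\le9$.
\item $|F|=4$ and $16<n\le100$. Then $n=27$ or $81$. But $\ell$ is odd and exceeds 16, so it divides neither 26 nor 80.
\item $|F|=5$, $D\le6$ and $25<n\le36$. Then $n=32$ is not a square, so $\tilde N$ is abelian, and (\ref{eq1}) fails.\qed
\end{itemize}

\begin{proposition}\label{prop-Uas}
If $Q$ is almost simple, with socle $S$, then either $\bar G=\PSL(2,7)$ and $n=v=8$, or $(S,n,v)$ is as in one of lines $4$--$6$ of Table~$\ref{tab2}$.
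\end{proposition}

\proof
We have $\ell\mid b$ and $b\le v$. Together with Lemma~\ref{lem-U}(c), these conditions exclude $b=4,6,11,14,35$, and they determine $v$ in the following cases.
\begin{equation}\label{eq2}
\begin{array}{c|ccccccccc}
b&5&7&8&10&12&13&17&21&27\\ \hline
v&16&8&9&16&25&27&256&64&64
\end{array}
\end{equation}

\noindent\emph{Case $Q(0)$ insoluble:}\quad
For each group in Theorem~\ref{class}(a) with $Q(0)$ insoluble, the last term of the derived series of $Q(0)$ is transitive on $\Om\setminus\{0\}$. It is not contained in $J$, as $b'>1$. So the nonabelian composition factor $T$ of $Q(0)$ is a composition factor of $\La$.

Hering's list now excludes $M_{12}$, $M_{23}$, $M_{24}$, $HS$, $Co_3$, $A_n$ with $n\ge10$, and $\Sp(2m,2)$ with $m\ge4$. Comparing it with (\ref{eq2}) and the excluded values of $b$ also removes $A_7$, $A_8$ and $A_9$ in their natural actions, $A_7$ of degree 15, $M_{11}$ of degree 12, and $\Sp(6,2)$. If $n=11$, then $v=16$ and $|M|\le2^7$ by Lemma~\ref{lem-U}(d); but 11 does not divide $|\GL(7,2)|$. The groups $A_6$ and $M_{22}$ appear in the conclusion.

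There remains $S=\PSL(m+1,s)$ with $m\ge2$. Here $Q(0)$ has a unique minimal normal subgroup $R$, of order $s^m$, whose nonidentity elements are permuted transitively by $\SL(m,s)$. No group in Hering's list has such a chief factor. (In (H4), the orbits on $2^4$ have lengths 1, 5 and 10.) So $R\le J$, and $b'\le(s^m-1)/(s-1)$. If $m=2$, then $v\le(b'-1)^2\le s^2<b$, a contradiction. If $m\ge3$, then $T=\PSL(m,s)$ occurs in Hering's list with $v\ge b>s^m$. This forces $T=\PSL(3,2)$ and $b=14$, which is excluded.

\medskip\noindent\emph{Case $Q(0)$ soluble:}\quad
For $\PSL(3,2)$ of degree 7 we have the excluded value $b=6$. For $\PSL(3,3)$ we have $v=25$ and $|M|\le5^3$; but 13 does not divide $|\GL(3,5)|$. The group ${\rm Ree}(3)$ appears in the conclusion.

So let $S$ be $\PSL(2,s)$, $\PSU(3,s)$, ${\rm Sz}(s)$, or ${\rm Ree}(s)$ with $s>3$, in characteristic $r$. Then $b$, and hence $\ell$, is a power of $r$. The group $R=O_r(S(0))$ is regular on $\Om\setminus\{0\}$, so $R\not\le J$. The quotient $R/\Phi(R)$ is a chief factor of $Q(0)$, of order $s^2$ in the unitary case and $s$ otherwise. It is therefore a chief factor of the soluble group $\La$.

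Suppose that (H1) fails. Since $\ell$ is a prime power, $v=9$ or $49$, and $r=2$. The chief factors of $\La$ then have order at most 4. So $S=\PSL(2,4)$ and $b=4$, which is excluded.

Hence (H1) holds, and the chief factors of $\La$ have prime order. Thus $S=\PSL(2,s)$ with $s=b=\ell$ prime, and $J=1$. The image of $\La\cap\GL(1,v)$ in $Q(0)$ is cyclic and contains $Q(0)'=R$, so it equals $R$. Therefore $|Q(0):R|$, which is $(s-1)/2$ or $s-1$, divides $d$. This gives
\[
2^{(s-1)/2}\le v\le(s-1)^2,
\]
and so $s\le17$.

The value $s=11$ is excluded, and $s=13$ fails because $d=3$. If $s=17$, then $v-1=255$ divides $|L|\,|Q(0)|$, so $L=\GF(16)^*$. By Lemma~\ref{lem-U}(c), $S\le\PGL(3,16)$. This is impossible, since $S$ has elements of order 8. If $s=7$, then $q=2$, $L=1$ and $\bar G=\PSL(2,7)$. Finally $s=5$ gives $(n,v)=(6,16)$.\qed

\begin{proposition}\label{prop-id}
If $Q$ is almost simple and $(n,v)$ is $(6,16)$, $(28,64)$ or $(22,64)$, then $\G$ is $\Meet(\cH_n)$ or $\Skew(\cH_n)$.
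\end{proposition}

\proof
In each case we show that $L=\GF(q)^*$ and $|W/U|=q$. By Lemma~\ref{lem-aff}(c), $B_i$ is then the set of cosets of $M_i$. The group $K$ has two orbits on $B_0\times B_1$, so $\G$ is the graph $\Meet$ or $\Skew$ of the family $\{M_i\}$. It remains in each case to identify this graph.

\medskip\noindent\emph{Case $n=6$:}\quad
By Lemma~\ref{lem-U}(c) and its proof, $M$ is the direct sum of any three of the $M_i$, each of order 4. Write $M=M_0\oplus M_1\oplus M_2$ so that $M_3=\{(x,x,x)\}$. Then $M_4=\{(x,x\alpha_1,x\alpha_2)\}$, where $\alpha_1$, $\alpha_2$, $\alpha_1-1$, $\alpha_2-1$ and $\alpha_1-\alpha_2$ all lie in $\GL(2,2)$. So $\alpha_1$ and $\alpha_2$ are the two elements of order 3, and $M_5$ is obtained by interchanging them.

Thus the family is $\cH_6$. The subgroup of $\GL(6,2)$ fixing each $M_i$ is $\GF(4)^*$, so $\bar G\le3{\cdot}S_6$. If $L=1$, then 15 divides $|Q(0)|$, and so $\bar G\ge A_6$. This is impossible because $3{\cdot}A_6$ does not split. Hence $L=\GF(4)^*$.

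\medskip\noindent\emph{Case $n=28$:}\quad
Here $q=8$ and $a=2$. Since 7 divides $v-1$ but not $|Q(0)|=54$, we have $L=\GF(8)^*$. By Lemma~\ref{lem-U}(d), $\dim_FM=3$. So the $M_i$ are 28 points of $\PG(2,8)$, and each line contains either none or $\nu+1=4$ of them. There are 63 lines of the second kind, and each point outside the set lies on exactly two of the other ten. These ten lines therefore form a dual hyperoval. All hyperovals of $\PG(2,8)$ are equivalent \cite{Hir}, so the family is $\cH_{28}$.

\medskip\noindent\emph{Case $n=22$:}\quad
Here $q=4$ and $\SL(3,4)\trianglelefteq\La$. As $Q(0)$ is almost simple, $J=1$ and $L=\GF(4)^*$. If $\dim_FU=1$, then $\nu=1$, and the argument of Lemma~\ref{lem-U}(c) gives $\dim_FM=4$. But 11 does not divide $|\GaL(4,4)|$. So $\dim_FU=2$.

Let $G_0$ be as in Lemma~\ref{lem-aff}(c). Its derived group $G_0'$ is the triple cover of $M_{22}$, with point stabiliser $\SL(3,4)$. Of the natural module for $\SL(3,4)$ and its dual, $W$ is the one in which the two-point stabiliser fixes a hyperplane. This determines the $G_0'$-set $V$, and the subspaces $U_{ij}$.

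The relation of meeting between $B_0$ and $B_1$ is given by an $F$-isomorphism $\theta:W_0/U_{01}\to W_1/U_{10}$. It is preserved by an element of $G_0'$ which interchanges 0 and 1. This element is $F$-linear, so it carries the relation given by $\lambda\theta$ to that given by $\lambda^{-1}\theta$, for $\lambda\in F^*$. As $|F^*|=3$, only one isomorphism is preserved. So there is at most one pair of graphs in this case, and $\cH_{22}$ provides one.\qed

Theorem~\ref{main} now follows from Propositions~\ref{prop-as}, \ref{prop-faith}, \ref{prop-L}, \ref{prop-L1}, \ref{prop-Uaff}, \ref{prop-Uas} and~\ref{prop-id}. The converse was shown in Section~\ref{sec2} and in the proof of Proposition~\ref{prop-faith}.

\medskip\noindent{\bf Proof of Corollary~\ref{cor}:}\quad
Only (c) and (d) are possible. Let $\G$ be a connected product graph with $t=1$. The neighbour of $(y,0)$ in $B_j$ is $(y_j,j)$ for some $y_j\ne y$. The map $j\mapsto y_j$ commutes with the stabiliser of $(y,0)$, which is transitive on $\Om\setminus\{0\}$ and on $Y\setminus\{y\}$. So $v-1$ divides $b$. Hence $v=b=2$, and $\G$ is the hexagon.

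In Table~\ref{tab1}, the graphs with $t=1$ and $v\ne n$ occur in lines 3, 4 and 5. The one in line 5 is $15\cdot K_8$. The other two are connected. Otherwise, since $H^B$ is primitive, they would have $v$ components, whereas $A_7$ has no transitive action of degree 6 or 10.\qed

The following is what remains to be done to turn Theorem~\ref{main} into a list in every case.

\begin{problem}
Enumerate the pairs $(M,\gamma)$ in Theorem~$\ref{main}${\rm(g)}.
\end{problem}

\end{document}
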